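# A Complete and Bi-Lipschitz Fingerprint of a Periodic Point Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We map periodic point sets, the standard model of crystals, to vectors whose distance is bounded from above and from below in terms of the deformation needed to make the sets isometric. In every fixed dimension, we construct an isometry invariant that is complete without genericity assumptions, Lipschitz continuous under displacements of the points and strain of the lattice, and both computable and invertible in polynomial time. This solves a problem of Widdowson and Kurlin that was open even on the line. A randomized variant describes every crystal in $\mathbb R^3$ with at most $m$ points per unit cell by $9m+18$ numbers, with distortion polynomial in $m$ for given bounds on the packing and covering radii. Linear length and polynomial distortion are both necessary. The proofs combine the reduction theory of lattices with max filters and $\varepsilon$-nets.

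## 1 Introduction

*Can a crystal be replaced by a list of numbers such that two lists are close if and only if the two crystals are close to being isometric?* Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken [9] asked how to compare periodic point sets and how to organize them for search. Their density fingerprint is invariant under isometries, Lipschitz continuous, and complete for generic sets.

Widdowson and Kurlin [22, Problem 1.2] later made the goal precise. For the periodic sets with at most $m$ points per unit cell, they ask for a complete isometry invariant, with a metric that is Lipschitz continuous under perturbations of the points, such that the invariant, the metric, and the reconstruction of the set take time polynomial in $m$. They note that the problem is open even in dimension one. There are three obstacles:

- A reduced basis, an origin, and an ordering of the points cannot be chosen continuously.
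- An arbitrarily small perturbation can multiply the size of the primitive cell, so sets with different numbers of parameters must have nearby fingerprints.
- Real crystals tend to be symmetric, and generic completeness says nothing about symmetric sets.

We solve this problem in every dimension and add a quantitative converse to continuity. Write $\mathcal P_m$ for the periodic sets in $\mathbb R^d$ that have a unit cell with at most $m$ points. We compare sets with the dissimilarity $d_{\rm AT}$ proposed in [9]. It accounts for displacements of the points and for strain of the lattice, and it never exceeds the bottleneck distance; see Section 2.

**Main Theorem.** *Fix $d\ge1$. For every $m\ge1$ there are two maps $\Phi$ from periodic sets in $\mathbb R^d$ to Euclidean space, the long and the short grid fingerprint, with the following properties:*

1. *both are invariant under isometries and satisfy $\|\Phi(A)-\Phi(Q)\|\le d_{\rm AT}(A,Q)$ for all periodic sets $A,Q$;*
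2. *both are complete on $\mathcal P_m$: if $A,Q\in\mathcal P_m$ and $\Phi(A)=\Phi(Q)$, then $A$ and $Q$ are isometric;*
3. *both can be evaluated exactly on $\mathcal P_m$ in polynomial time, and the long one can be inverted in polynomial time;*
4. *the short one has $3dm+3\binom{d+1}{2}$ coordinates, and for all $A,Q\in\mathcal P_m$ with packing radius at least $r$ and covering radius at most $R$, it satisfies*
$$d_{\rm AT}(A,Q)\le \mathrm{poly}(m,R,1/r)\cdot\|\Phi(A)-\Phi(Q)\|.$$

*The long fingerprint is explicit and has $\mathrm{poly}(m)$ coordinates. The short one depends on a random choice, made once for each $m$, which works for all sets simultaneously with probability at least $1-2^{-m}$.*

The long fingerprint alone solves the problem in [22]. Property 4 is optimal up to the constant factor in the length and the degree of the polynomial: we show that length $\Omega(m)$ and distortion $\Omega(\sqrt m)$ are necessary. Allowing strain is also necessary. For $d\geq2$, Garber, Virk, and Zava [10] found uncountably many lattices, with bounded packing and covering radii, that are uniformly separated in the bottleneck distance up to isometry. This distance therefore admits no bi-Lipschitz map to Euclidean space.

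The idea is to replace unit cells by grids of parallelepipeds whose walls keep a definite distance from all points of the set. Unlike a unit cell, such a grid survives perturbations. On the other hand, avoiding the points forces the grid to be commensurable with the lattice, which leaves only polynomially many nearly reduced grids. We let each of them describe the set, score the descriptions by linear functions, and keep the highest scores.

**Prior work.** The density fingerprint is not complete on the line [2, 9]. Pointwise distance distributions and their higher-order versions [20, 22] are fast and continuous but are proved complete only generically. The isoset [1] is complete, and a continuous metric on isosets can be approximated in polynomial time [3]. Complete and continuous invariants with exactly computable metrics are known for planar lattices [12] and for finite sets [21]. To our knowledge, no bi-Lipschitz map to Euclidean space was known for general periodic sets.

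We borrow several ideas from invariant machine learning. Maximizing linear functions over an orbit is the *max filtering* of Cahill, Iverson, Mixon, and Packer [5], whose distortion for finite groups is studied in [5, 15]. Encoding a finite set by sorted projections goes back to [4], with quantitative bounds in [8]. Weights that vanish where a frame ceases to be admissible appear in [7, 17], and random invariants numbering a constant times the dimension appear in [6]. These results concern finite sets or a fixed group acting on a fixed space. The work in this paper is to find a substitute for the orbit that is stable when the lattice changes.

**Outline.** Section 2 introduces the distances and two tools. Section 3 defines the fingerprint. Sections 4 and 5 prove continuity and completeness. Section 6 gives the algorithms for evaluation and inversion. Section 7 constructs the short fingerprint and proves the lower bounds. Section 8 applies the results to searching, and Section 9 lists open questions.

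## 2 Background

The dimension $d$ is fixed throughout. We write $C$ and $c$ for positive constants that depend only on $d$ and may change from line to line, and $\mathrm{poly}(a,b,\dots)$ for a quantity that is at most $(2+a+b+\cdots)^C$. The Euclidean norm and the operator norm are $\|\cdot\|$, and $\|\cdot\|_\infty$ is the largest absolute entry of a vector or matrix.

### 2.1 Periodic Sets and Their Distances

A *periodic set* is $A=M+\Lambda$, in which $\Lambda\subset\mathbb R^d$ is a lattice of rank $d$ and the *motif*, $M$, is a non-empty finite subset of a unit cell. Its *intensity* is $\rho(A)=\#M/\det\Lambda$. Its *packing radius* is half the smallest distance between two of its points, and its *covering radius* is the largest distance from a point of $\mathbb R^d$ to $A$.

For $L\ge1$, let $\mathcal P_m(L)$ consist of the sets that can be written with $\#M\le m$ and with all successive minima of $\Lambda$ in $[1/L,L]$. Every set in $\mathcal P_m$ belongs to $\mathcal P_m(L)$ for all large enough $L$. If the packing radius is at least $r$ and the covering radius is at most $R$, then the first minimum is at least $2r$ and $\det\Lambda\le CmR^d$. By Minkowski's second theorem, the last minimum is at most $CmR^d/r^{d-1}$, so we can take $L=\mathrm{poly}(m,R,1/r)$.

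The *bottleneck distance*, $d_B(A,Q)$, is the infimum of all $\varepsilon$ for which some bijection $A\to Q$ moves every point by at most $\varepsilon$. Counting points in large balls shows that sets at finite bottleneck distance have equal intensity. The *strain* of an invertible affine map is $\mathrm{str}(\tau)=\max_i|\log s_i|$, in which the $s_i$ are the singular values of its linear part. Following [9, 10], we define
$$d_{EB}(A,Q)=\inf_g d_B(A,gQ),$$
$$d_{\rm AT}(A,Q)=\inf_\tau\max\big\{\min\{d_B(A,\tau Q),d_B(\tau A,Q)\},\ \mathrm{str}(\tau)\big\},$$
with $g$ ranging over isometries and $\tau$ over invertible affine maps. Clearly $d_{\rm AT}\le d_{EB}\le d_B$.

### 2.2 Nearly Reduced Bases

A *basis* is an invertible matrix $B$ with columns $b_1,\dots,b_d$ and Gram matrix $G=B^TB=(g_{ij})$. Set
$$\hat G=\frac{G}{1+\operatorname{tr}G},\qquad \kappa=\frac{\det G}{g_{11}\cdots g_{dd}}\in(0,1],$$
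$$\alpha(B)=\max\Big\{0,\ \min\big\{\kappa-2^{-d^2},\ \min_{i,j}\,(2^d\hat g_{ii}-|\hat g_{ij}|)\big\}\Big\}.$$
We call $B$ *nearly reduced* if $\alpha(B)>0$, that is, if $\kappa>2^{-d^2}$ and $|g_{ij}|<2^dg_{ii}$ for all $i,j$. Part (d) of the next lemma is a version of the classical finiteness theorem of Minkowski and Siegel.

**Lemma 2.1 (Nearly Reduced Bases).**

*(a) We have $\alpha(B)\le1$ and $\alpha(B)\|B^{-1}\|\le C$. If $B$ is nearly reduced, then $|(B^{-1}y)_i|\le C\|y\|/\|b_i\|$ for all $y$ and $i$.*

*(b) If $\tau$ is linear with strain $s$, then replacing $B$ by $\tau B$ changes $\alpha$ and every entry of $\hat G$ by at most $Cs$.*

*(c) Every lattice has a nearly reduced basis. If the successive minima lie in $[1/L,L]$, it can be chosen with $\|B\|\le CL$ and $\alpha(B)\ge c/L^4$.*

*(d) If $B$ and $B'=BU$ are nearly reduced and all non-zero entries of $U^{-1}$ have absolute value at least $1/q$, then $\|U\|_\infty\le Cq$.*

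*Proof.* (a) Cramer's rule and Hadamard's inequality give $|(B^{-1}y)_i|\le\|y\|/(\sqrt\kappa\,\|b_i\|)$. Moreover, $\alpha\le\kappa\le1$ and $\alpha\le2^d\hat g_{ii}\le2^d\|b_i\|$ for every $i$.

(b) All these quantities lie in $[-1,1]$, so we may assume $s\le1$. The entries of $G$ change by at most $(e^{2s}-1)\operatorname{tr}G$, hence those of $\hat G$ by at most $Cs$. The number $\kappa\le1$ changes by a factor between $e^{-4ds}$ and $e^{4ds}$.

(c) Take an LLL-reduced basis, with Gram–Schmidt vectors $b_i^*$ and coefficients $\mu_{ij}$. By [14], it satisfies $|\mu_{ij}|\le\frac12$ and $\|b_j^*\|^2\le2^{i-j}\|b_i^*\|^2$ for $j<i$. It also satisfies $\kappa\ge2^{-d(d-1)/2}$, and each $\|b_i\|$ is at most $2^{(d-1)/2}$ times the last minimum. For $j<i$ we get
$$|g_{ij}|\le\tfrac12\sum_{l\le j}\|b_l^*\|^2\le2^{j-1}\|b_j^*\|^2\le2^{d-1}\min\{g_{ii},g_{jj}\}.$$
Hence $\alpha\ge\min\{2^{-d^2},\min_i\hat g_{ii}\}$, and $\hat g_{ii}\ge c/L^4$ under the assumption on the minima.

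(d) Write $b_j=\sum_l v_{lj}b_l'$, so the $v_{lj}$ are the entries of $U^{-1}$. By (a), $|v_{lj}|\le C\|b_j\|/\|b_l'\|$. In particular, $v_{lj}\ne0$ implies $\|b_l'\|\le Cq\|b_j\|$. Since $|\langle b_l',b_i'\rangle|\le2^d\|b_l'\|^2$, we get
$$|\langle b_j,b_i'\rangle|\le\sum_{l:\,v_{lj}\ne0}C\|b_j\|\,\|b_l'\|\le Cq\,g_{jj}.$$
The numbers $\langle b_j,b_i'\rangle$ are the entries of $GU$, so $E=\operatorname{diag}(g_{jj})^{-1}G$ satisfies $\|EU\|_\infty\le Cq$. The entries of $E$ are at most $2^d$ in absolute value and $\det E=\kappa>2^{-d^2}$, so $\|E^{-1}\|\le C$. ∎

### 2.3 Small Values of Polynomials

We identify $z=(z_0,\dots,z_D)$ with the polynomial $z(t)=\sum_l z_lt^l$, and we set $\Theta_N=\{i/(2N)\mid 1\le i\le N\}$.

**Lemma 2.2 (Few Small Values).** *At most $D$ numbers $t\in\Theta_N$ satisfy $|z(t)|<(6N)^{-D}\|z\|_\infty$.*

*Proof.* Suppose there are $D+1$ such numbers, and interpolate $z$ at them. They lie in $[0,\frac12]$ and are at least $1/(2N)$ apart, so the coefficients of the Lagrange basis polynomials are at most $(3N)^D$ in absolute value. This gives $\|z\|_\infty<(D+1)2^{-D}\|z\|_\infty$, which is impossible. ∎

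## 3 The Grid Fingerprint and its Invariance

Fix $m$ and set
$$J=m(2m)^d,\qquad T=J^2,\qquad n_0=mT^d,\qquad N_0=dn_0^2,\qquad D=d^2+n_0N_0 .$$
A *frame* is an affine bijection $f(x)=Bx+o$ of $\mathbb R^d$, and $X=f^{-1}(A)$ is the periodic set $A$ in the coordinates of this frame. The hyperplanes $x_i\in\mathbb Z$ are the *walls*, and the cube $[0,T]^d$ is the *window*. Let $P_i=\{x_i \bmod 1\mid x\in X\}\subseteq\mathbb R/\mathbb Z$. A *gap* of $P_i$ is a maximal open arc disjoint from $P_i$, and it is *long* if its length exceeds $1/(2m)$. There are fewer than $2m$ long gaps.

**Definition 3.1 (Views).** A frame $f$ is a *view* of $A$ if

- (V1) $B$ is nearly reduced;
- (V2) for each $i$, the point $0$ is the midpoint of a long gap, $(-\gamma_i,\gamma_i)$, of $P_i$;
- (V3) $\rho(X)\ge1$, and the window contains at most $n_0$ points of $X$.

The *clearance* of the view is $\gamma=\min_i\gamma_i$, and its *weight* is $w(f)=\alpha(B)\,(\gamma-\frac1{4m})$.

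Note that $0<w(f)\le\alpha(B)\le1$ and that the points of $X$ are farther than $1/(4m)$ from the walls. The set $X$ need not be invariant under $\mathbb Z^d$.

To turn a view into a vector, let $\Omega(f)$ be the multiset of the points of $X$ in the window, padded with copies of the origin to size $n_0$. For each $t\in\Theta_{N_0}$, apply
$$\pi_t(x)=\frac1{2T}\sum_{i=1}^d x_it^{i-1}$$
to the members of $\Omega(f)$ and sort the $n_0$ values, which lie in $[0,1]$. The *code*, $\xi(f)\in[-1,1]^D$, consists of the entries of $\hat G$ followed by these $N_0$ sorted lists. The *weighted code* is $\zeta(f)=(2w(f),\,w(f)\xi(f))\in\mathbb R^{D+1}$.

**Definition 3.2 (Filters and Fingerprint).** A *filter* is a vector $u\in\mathbb R^D$ with $\sum_l|u_l|\le1$. The *score* of a view is
$$\sigma_u(f)=\langle(1,u),\zeta(f)\rangle=w(f)\,\big(2+\langle u,\xi(f)\rangle\big)\in[w(f),3w(f)].$$
Let $F_u(A)$ be the supremum of the scores of all views of $A$, or $0$ if there are none. The *grid fingerprint* for filters $u_1,\dots,u_N$ is
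$$\Phi(A)=\frac1{C_0N}\big(F_{u_1}(A),\dots,F_{u_N}(A)\big),$$
in which $C_0=C_0(d)$ is the integer in Theorem 4.1.

These definitions apply to all periodic sets and refer to neither a lattice nor a motif.

**Lemma 3.3 (Invariance under Isometries).** *If $g$ is an isometry, then $\Phi(gA)=\Phi(A)$.*

*Proof.* The map $f\mapsto g\circ f$ is a bijection between the views of $A$ and of $gA$ that preserves $G$ and $X$. ∎

Next we show that a set in $\mathcal P_m$ has at least one view of substantial weight and only few views altogether.

**Lemma 3.4 (A Heavy View).** *Every $A\in\mathcal P_m(L)$ has a view of weight at least $w_0=c/(mL^4)$.*

*Proof.* Let $B$ be the basis of its lattice provided by Lemma 2.1(c). Each $P_i$ has at most $m$ points and hence a gap of length at least $1/m$. Choose $o$ so that these gaps are centered at $0$, which gives $\gamma\ge1/(2m)$. We have $\rho(X)=\#M\ge1$, and the window contains $\#M\cdot T^d\le n_0$ points. ∎

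**Lemma 3.5 (Few Views).** *Let $A=M+\Lambda$ with $\#M\le m$, and let $B_0$ be a nearly reduced basis of $\Lambda$. For every view of $A$ there are an integer $1\le j\le J$ and an integer matrix $W$ such that*
$$B=B_0W/j\qquad\text{and}\qquad\|W\|_\infty\le Cmj. \tag{1}$$
*In particular, $X$ is invariant under $j\mathbb Z^d$ and $\|B\|\le Cm\|B_0\|$. Up to translations by $\Lambda$, which change neither weight nor code, $A$ has at most $n=\mathrm{poly}(m)$ views.*

*Proof.* Let $V=B^{-1}B_0$, so $X$ is invariant under $V\mathbb Z^d$. Then $P_i$ is invariant under the subgroup of $\mathbb R/\mathbb Z$ generated by the entries in row $i$ of $V$. This subgroup permutes the long gaps of $P_i$, and only the identity fixes a gap. Its order is therefore an integer $q_i<2m$, and $Z=\operatorname{diag}(q_i)V$ is an integer matrix.

Since $\rho(X)=\#M/|\det V|\ge1$, the integer $j=|\det Z|$ is at most $(2m)^dm=J$. The matrix $W=jV^{-1}=jZ^{-1}\operatorname{diag}(q_i)$ has integer entries, and $B=B_0W/j$. The non-zero entries of $V$ have absolute value at least $1/(2m)$, so Lemma 2.1(d) gives $\|V^{-1}\|_\infty\le Cm$. This proves (1).

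Given $j$ and $W$, Condition (V2) leaves fewer than $2m$ values modulo $1$ for each coordinate of $h=B^{-1}o$. Since $jB\mathbb Z^d\subseteq\Lambda$, we may take $h\in[0,j)^d$. The number of triples $(j,W,h)$ is at most $J(CmJ)^{d^2}(2mJ)^d$, and we let $n$ be this bound, rounded up. ∎

## 4 Continuity

A small deformation either carries a view to a view with almost the same score, or it destroys a view whose weight was small to begin with.

**Theorem 4.1 (Fingerprint Continuity).** *There is an integer $C_0$, depending only on $d$, such that $|F_u(A)-F_u(Q)|\le C_0\,d_{\rm AT}(A,Q)$ for all $m$, all filters $u$, and all periodic sets $A,Q$. Hence $\|\Phi(A)-\Phi(Q)\|\le d_{\rm AT}(A,Q)$.*

*Proof.* We treat strain and displacement separately. In each step we show that $F_u(Q)$ is not much smaller than the score of any view $f$ of $A$. The reverse inequality follows by exchanging $A$ and $Q$.

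**Step 1:** $Q=\tau A$ with $\mathrm{str}(\tau)=s$. The frame $\tau\circ f$ gives $Q$ the same coordinates, $X$, so it satisfies (V2) and (V3). If it violates (V1), then $\alpha(B)\le Cs$ by Lemma 2.1(b), so $\sigma_u(f)\le Cs$. Otherwise it is a view of $Q$, and by the same lemma its weight and the entries of its code differ from those of $f$ by at most $Cs$. In both cases $F_u(Q)\ge\sigma_u(f)-Cs$.

**Step 2:** a bijection $A\to Q$ moves each point by at most $\varepsilon$. Matched points of $X$ and $Y=f^{-1}(Q)$ differ by at most $\delta=\varepsilon\|B^{-1}\|$ in each coordinate. Writing $\alpha=\alpha(B)$, Lemma 2.1(a) gives $\alpha\delta\le C\varepsilon$. If $\delta\ge\gamma-\frac1{4m}$, then $\sigma_u(f)\le3\alpha\delta\le C\varepsilon$, and we are done.

Otherwise no point reaches a wall, and the gap $(-\gamma_i,\gamma_i)$ for $X$ becomes a gap $(-\gamma_i^-,\gamma_i^+)$ for $Y$ with $|\gamma_i^\pm-\gamma_i|\le\delta$. This gap is long, because $\gamma_i-\delta>\frac1{4m}$. Its midpoint, $h_i$, satisfies $|h_i|\le\delta$. The frame $f'(x)=f(x+h)$ gives $Q$ the coordinates $Y-h$ and satisfies (V1) and (V2).

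Since $h_i$ lies in the gap, the shift moves no point across a wall. Matched points of $X$ and $Y-h$ thus lie in the same unit cube of the grid, and they differ by at most $2\delta$ in each coordinate. The two windows contain equally many points and the intensities agree, so $f'$ is a view of $Q$.

The weights of $f$ and $f'$ differ by at most $\alpha\delta$. Sorting does not increase distances in the maximum norm, so the codes differ by at most $2\delta$ in each entry. Therefore
$$|\sigma_u(f)-\sigma_u(f')|\le3|w(f)-w(f')|+w(f)\|\xi(f)-\xi(f')\|_\infty\le5\alpha\delta\le C\varepsilon .$$

The two steps give $|F_u(A)-F_u(Q)|\le C\,\mathrm{str}(\tau)+C\,d_B(\tau A,Q)$ for every $\tau$, and likewise with $A$ and $Q$ exchanged. Taking the infimum over $\tau$ finishes the proof. ∎

## 5 Completeness

We show that the code of any one heavy view determines the set in a stable way. We then show that a suitable filter detects the difference between the codes of the two views with the highest scores.

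### 5.1 From Codes to Periodic Sets

**Lemma 5.1 (One View Suffices).** *Let $f,f'$ be views of $A,Q\in\mathcal P_m(L)$, both of weight at least $w_0/3$, and set $\beta=\|\xi(f)-\xi(f')\|_\infty$. Then $d_{\rm AT}(A,Q)\le\mathrm{poly}(m,L)\,\beta$. If $\beta=0$, then $A$ and $Q$ are isometric.*

*Proof.* We first show $d_{\rm AT}(A,Q)\le\mathrm{poly}(m,L)$. Take the bases provided by Lemma 2.1(c), and multiply the first vector of each by the size of the other set's motif. The enlarged cells contain equally many points. The linear map $\tau$ that takes the enlarged basis of $A$ to that of $Q$ satisfies $\|\tau^{\pm1}\|\le\mathrm{poly}(m,L)$. Matching points arbitrarily within cells gives $d_B(\tau A,Q)\le CmL$. This proves the bound, so we may assume that $\beta$ is smaller than any prescribed $1/\mathrm{poly}(m,L)$.

**Step 1: the grids.** We use primes for the data of $f'$. Lemma 3.5 gives $\|B\|,\|B'\|\le CmL$, and Lemma 2.1(a) gives $\|B^{-1}\|\le C/w(f)\le\mathrm{poly}(m,L)$. Since $G=\hat G/(1-\operatorname{tr}\hat G)$ and $1-\operatorname{tr}\hat G=1/(1+\operatorname{tr}G)$, we have $\|G-G'\|\le\mathrm{poly}(m,L)\beta$. The linear part of $\tau=f'\circ f^{-1}$ is $S=B'B^{-1}$, and
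$$S^TS-I=B^{-T}(G'-G)B^{-1}.$$
Hence $\mathrm{str}(\tau)\le\mathrm{poly}(m,L)\beta$.

**Step 2: the windows.** Apply Lemma 2.2, with degree $d-1$, to the at most $n_0^2$ differences $x-y$ with $x\in\Omega(f)$ and $y\in\Omega(f')$. Since $(d-1)n_0^2<N_0$, there is one $t\in\Theta_{N_0}$ such that
$$\|x-y\|_\infty\le2T(6N_0)^{d-1}|\pi_t(x)-\pi_t(y)|$$
for all these pairs. Match $\Omega(f)$ with $\Omega(f')$ by rank in the sorted lists for this $t$. Matched points differ by at most $\delta=2T(6N_0)^{d-1}\beta$ in each coordinate, and we may assume $\delta<1/(4m)$. The points of $X$ and $X'$ are farther than $1/(4m)$ from the walls, while the origin lies on a wall. So padding is matched with padding, and every other point is matched within its own unit cube.

**Step 3: the whole sets.** By Lemma 3.5, $X$ and $X'$ are invariant under $j\mathbb Z^d$ and $j'\mathbb Z^d$ for some $j,j'\le J$. The cube $[0,jj']^d$ is a common period cell, and it lies in the window. The matching restricts to this cube and extends periodically to a bijection $X\to X'$. As $f'(X)=\tau A$ and $f'(X')=Q$, we obtain
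$$d_B(\tau A,Q)\le\sqrt d\,\|B'\|\,\delta\le\mathrm{poly}(m,L)\,\beta .$$
If $\beta=0$, then $\tau$ is an isometry and $\tau A=Q$. ∎

### 5.2 From Scores to Codes

For $\eta>0$, call a filter $u$ *$\eta$-good* for $A,Q\in\mathcal P_m$ if
$$|\langle(1,u),z\rangle|\ge\eta\|z\|_\infty$$
for all $z=\zeta(f)-\zeta(f')$, with $f$ a view of $A$ and $f'$ a view of $Q$. By Lemma 3.5, there are at most $n^2$ such vectors.

**Lemma 5.2 (One Filter Suffices).** *If $u$ is $\eta$-good for $A,Q\in\mathcal P_m(L)$, then*
$$d_{\rm AT}(A,Q)\le\mathrm{poly}(m,L)\,\eta^{-1}|F_u(A)-F_u(Q)|,$$
*and $F_u(A)=F_u(Q)$ implies that $A$ and $Q$ are isometric.*

*Proof.* Let $f$ and $f'$ be views of $A$ and $Q$ with maximum score. By Lemma 3.4, both scores are at least $w_0$, so both weights, $w$ and $w'$, are at least $w_0/3$. The vector $z=\zeta(f)-\zeta(f')$ satisfies $\|z\|_\infty\le\eta^{-1}|F_u(A)-F_u(Q)|$. Writing $\xi,\xi'$ for the two codes, we have
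$$w(\xi-\xi')=(w\xi-w'\xi')+(w'-w)\xi',$$
so $\|\xi-\xi'\|_\infty\le6\|z\|_\infty/w_0$. Now apply Lemma 5.1. ∎

The *long fingerprint* is the grid fingerprint for the filters $u(t)=(t,t^2,\dots,t^D)$ with $t\in\Theta_{N_1}$, in which $N_1=(D+1)^2n^2$.

**Theorem 5.3 (Completeness).** *Two sets in $\mathcal P_m$ have the same long fingerprint if and only if they are isometric.*

*Proof.* We have $\langle(1,u(t)),z\rangle=z(t)$. By Lemma 2.2, at most $Dn^2<N_1$ of the filters fail to be $(6N_1)^{-D}$-good for a given pair of sets. The claim follows from Lemmas 5.2 and 3.3. ∎

The bound on the motif size can be removed by using infinitely many coordinates. If $\Phi_m$ is the long fingerprint for parameter $m$, then $A\mapsto(\Phi_m(A)/(2m))_{m\ge1}$ maps to $\ell_2$, is $1$-Lipschitz with respect to $d_{\rm AT}$, and is complete on all periodic sets.

## 6 Computation

A set in $\mathcal P_m$ is given, up to isometry, by the Gram matrix, $G_0$, of a lattice basis, $B_0$, and by the coordinates $y_1,\dots,y_k\in[0,1)^d$ of its $k\le m$ motif points in this basis. We assume that $B_0$ is nearly reduced. For rational input, the LLL algorithm [14] achieves this in time polynomial in the bit length.

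From there on, our algorithms use $\mathrm{poly}(m)$ arithmetic operations and comparisons, whatever the shape of the cell. For rational input and filters, all numbers remain rational and of polynomial bit length.

### 6.1 Evaluation

**Theorem 6.1 (Evaluation).** *The weighted codes of all views of $A\in\mathcal P_m$ can be listed with $\mathrm{poly}(m)$ operations. Hence the grid fingerprint for $\mathrm{poly}(m)$ filters can be evaluated with $\mathrm{poly}(m)$ operations.*

*Proof.* Go through all pairs $(j,W)$ that satisfy the bounds in Lemma 3.5 and have $W$ invertible. Set $B=B_0W/j$, so $G=W^TG_0W/j^2$. Compute $\alpha(B)$ and the intensity, $k|\det W|/j^d$, of $B^{-1}A$. Skip the pair if the former vanishes or the latter is less than $1$.

The set $B^{-1}A$ is invariant under $j\mathbb Z^d$. Its points in $[0,2T]^d$ are among the *candidate points*
$$jW^{-1}(y_l+\nu),\qquad 1\le l\le k,\quad\nu\in\mathbb Z^d,\quad\|\nu\|_\infty\le CmT .$$
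For each $i$, sort the numbers $x_i+a$, with $x$ a candidate point in $[0,j)^d$ and $a$ an integer with $|a|\le j+1$. This finds all long gaps whose midpoints lie in $[0,j)$.

Every choice of one such midpoint per coordinate gives a vector $h$ and a frame with $o=Bh$ that satisfies (V2). The points in its window are the differences $x-h$ that lie in $[0,T]^d$, with $x$ a candidate point. If there are at most $n_0$ of them, compute the weight and the sorted lists. By Lemma 3.5, this produces all weighted codes, in a list of length at most $n$. ∎

### 6.2 Inversion

**Theorem 6.2 (Reconstruction).** *With $\mathrm{poly}(m)$ operations, we can decide whether a given vector is the long fingerprint of a set in $\mathcal P_m$ and, if so, construct this set up to isometry.*

*Proof.* Suppose the vector is the long fingerprint of $A\in\mathcal P_m$. Up to the known factor, its entries are the values at $\Theta_{N_1}$ of the maximum of at most $n$ distinct polynomials $\zeta(f)$, each of degree at most $D$. The roots of their pairwise differences cut the line into at most $(D+1)n^2$ closed intervals, on each of which a single polynomial is the maximum. One of these intervals contains $D+1$ consecutive points of $\Theta_{N_1}$.

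We therefore interpolate every run of $D+1$ consecutive entries. At least one run yields the weighted code of a view $f$, and hence $w(f)$, $\xi(f)$, and $G$. We process all runs as follows, abandoning a run if any step fails.

To recover the points of $\Omega(f)$, pick one entry from each of the first $d$ sorted lists, in all $n_0^d$ ways, and solve the Vandermonde system for a point $x$ with these projections. Keep $x$ if $\pi_t(x)$ occurs in the list for $t$, for all $t\in\Theta_{N_0}$. Every member of $\Omega(f)$ is kept. A non-member shares its projection with some member for at most $(d-1)n_0<N_0$ values of $t$, so it is rejected. Deleting the origin leaves the points of $X$ in the window.

For each pair $(j,W)$ as in Theorem 6.1, set $V=jW^{-1}$ and form $(X\cap[0,j]^d)+V\mathbb Z^d$. Together with $G$, this describes a periodic set whose lattice basis has Gram matrix $V^TGV$. If this basis is nearly reduced and the motif has between $1$ and $m$ points, evaluate the long fingerprint and compare it with the given vector.

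By Lemma 3.5, one of the sets we try is isometric to $A$, and it passes the test. By Theorem 5.3, every set that passes is isometric to $A$. If none passes, the vector is not the long fingerprint of any set in $\mathcal P_m$. ∎

## 7 Distortion

The long fingerprint has a Lipschitz inverse on $\mathcal P_m(L)$, but our bound on the constant is exponential. Random filters make it polynomial, and few of them are needed.

### 7.1 The Short Fingerprint

Let $K=dm+\binom{d+1}2$, which bounds the number of real parameters in the description of a set in $\mathcal P_m$. We use a theorem of Warren [19], in the form that allows zeros [16]: $s$ real polynomials of degree at most $e\geq1$ in $K$ variables have at most $(c_1es)^K$ sign patterns in $\{-,0,+\}^s$, with $c_1$ an absolute constant.

**Lemma 7.1 (Few Patterns).** *There is an integer $s=\mathrm{poly}(m)$ with the following property. For any $\eta>0$ and any filters $u_1,\dots,u_{N'}$, the set $\{i\mid u_i\text{ is not }\eta\text{-good for }A,Q\}$ takes at most $(sN')^{2K}$ values as $A$ and $Q$ range over $\mathcal P_m$.*

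*Proof.* Describe a set by its motif size, $k$, and the vector $\theta\in\mathbb R^K$ that holds $G_0$ and $y_1,\dots,y_k$, padded with zeros. For fixed $k$, the algorithm in Theorem 6.1 makes two kinds of comparisons that depend on $\theta$.

Those that evaluate $\alpha$ test the signs of at most $C$ polynomials of degree at most $C$ in $G_0$, for each pair $(j,W)$. All others test the sign of an affine function of the $y_l$. This function combines a constant and at most $C$ coordinates of candidate points, with all coefficients taken from a fixed set of size $\mathrm{poly}(m)$. So all comparisons come from a fixed list of $\mathrm{poly}(m)$ polynomials of degree at most $C$.

By Warren's theorem, the descriptions fall into $\mathrm{poly}(m)^K$ classes such that the algorithm takes the same branches throughout each class. On a class, it returns a fixed list of at most $n$ weighted codes. Each is a vector of polynomials in $\theta$ of degree at most $C$, divided by the positive denominator $(1+\operatorname{tr}G)^2\prod_ig_{ii}$.

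Now fix a class for $A$ and a class for $Q$. The filter $u_i$ is not $\eta$-good if and only if $\langle(1,u_i),z\rangle^2<\eta^2z_l^2$ for one of the differences $z$ and one index $l$. After clearing denominators, these are at most $N'n^2(D+1)$ polynomial inequalities of degree at most $C$ in $2K$ variables. Apply Warren's theorem again and multiply by the number of pairs of classes. ∎

Set
$$N=3K,\qquad p=108s^2N^2,\qquad H=pn^2,\qquad\eta=\frac1{4HD}.$$
A *random filter* has independent coordinates, each uniform in $\{i/(HD)\mid i\in\mathbb Z,\ |i|\le H\}$. The *short fingerprint* is the grid fingerprint for $N$ independent random filters.

**Theorem 7.2 (Polynomial Distortion).** *With probability at least $1-2^{-m}$, the short fingerprint is complete on $\mathcal P_m$ and satisfies*
$$d_{\rm AT}(A,Q)\le\mathrm{poly}(m,L)\,\|\Phi(A)-\Phi(Q)\|$$
*for all $L\ge1$ and all $A,Q\in\mathcal P_m(L)$.*

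*Proof.* Call a filter *bad* for a pair of sets if it is not $\eta$-good. Since $1/\eta$ and $N$ are $\mathrm{poly}(m)$, Lemma 5.2 reduces the claim to bounding the probability of the event $\mathcal E$ that all of $u_1,\dots,u_N$ are bad for some pair.

**Step 1: one pair.** Fix $z\ne0$. If $|z_0|\ge2|z_l|$ for all $l\ge1$, then $|\langle(1,u),z\rangle|\ge\|z\|_\infty/2$ for every filter. Otherwise $|z_l|\ge\|z\|_\infty/2$ for some $l\ge1$. With the other coordinates of $u$ fixed, the $2H+1$ possible values of $\langle(1,u),z\rangle$ are then at least $2\eta\|z\|_\infty$ apart. At most one of them is smaller than $\eta\|z\|_\infty$ in absolute value. So a random filter is bad for a given pair with probability at most $n^2/H=1/p$.

**Step 2: all pairs.** We use double sampling, as in the $\varepsilon$-net theorem of Haussler and Welzl [11]. Extend the sample to $N'=pN$ independent random filters. Let $\mathcal E'$ be the event that, for some pair, the set of indices of bad filters contains $\{1,\dots,N\}$ and has size at most $3N$.

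Given $u_1,\dots,u_N$ for which $\mathcal E$ holds, fix a pair that witnesses it. The expected number of further filters that are bad for this pair is at most $N$. By Markov's inequality, there are at most $2N$ of them with probability at least $\frac12$. Hence $\mathrm{Prob}[\mathcal E]\le2\,\mathrm{Prob}[\mathcal E']$.

The distribution of the extended sample is unchanged by a random permutation. Under such a permutation, a fixed set of at most $3N$ indices covers the first $N$ positions with probability at most $(3N/N')^N=(3/p)^N$. By Lemma 7.1,
$$\mathrm{Prob}[\mathcal E]\le2(spN)^{2K}(3/p)^{3K}=2\Big(\frac{27s^2N^2}p\Big)^K=2\cdot4^{-K}\le2^{-m}.\qquad∎$$

Recalling from Section 2.1 that we can take $L=\mathrm{poly}(m,R,1/r)$, the Main Theorem follows from Lemma 3.3 and Theorems 4.1, 5.3, 6.1, 6.2, and 7.2.

### 7.2 Lower Bounds

The following bounds hold for every fingerprint, regardless of how it is computed. The proof is the standard differentiation argument for embeddings of $\ell_\infty^k$.

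**Theorem 7.3 (Length and Distortion).** *Let $k=\lfloor m/2\rfloor\ge1$. Suppose a map $\Phi$ to $\mathbb R^N$ satisfies*
$$d_{\rm AT}(A,Q)/\Delta\le\|\Phi(A)-\Phi(Q)\|\le d_{\rm AT}(A,Q)$$
*for all $A,Q\in\mathcal P_m$ with packing radius at least $1/4$ and covering radius at most $2\sqrt d$. Then $N\ge k$ and $\Delta\ge\sqrt k/4$.*

*Proof.* For $\frac12<x_0<\dots<x_{k-1}<1$, let $A_x$ have lattice $4k\mathbb Z\times(4\mathbb Z)^{d-1}$ and motif points $4ie_1$ and $(4i+x_i)e_1$, for $0\le i<k$. These sets satisfy the bounds on the radii, and $d_{\rm AT}(A_x,A_y)\le\|x-y\|_\infty$.

The only distances less than $3$ between points of $A_x$ are the $x_i$. If $d_{\rm AT}(A_x,A_y)<\varepsilon\le\frac1{10}$, then two points at distance $x_i$ in $A_x$ correspond to two points of $A_y$ whose distance differs from $x_i$ by at most $4\varepsilon$. This distance is one of the $y_l$. When $y$ is close enough to $x$, the $y_l$ closest to $x_i$ is $y_i$, so $d_{\rm AT}(A_x,A_y)\ge\|x-y\|_\infty/4$.

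By Rademacher's theorem, $x\mapsto\Phi(A_x)$ is differentiable at some point. Its derivative, $E$, satisfies $\|v\|_\infty/(4\Delta)\le\|Ev\|\le\|v\|_\infty$. Thus $E$ is injective and $N\ge k$. Averaging $\|Ev\|^2$ over $v\in\{-1,1\}^k$ gives $k/(4\Delta)^2\le\sum_i\|Ee_i\|^2\le1$. ∎

## 8 An Application to Searching for Near-Duplicates

Store a database of crystals from $\mathcal P_m(L)$ by their short fingerprints. By Theorems 4.1 and 7.2, a Euclidean range query of radius $\varepsilon$ reports every crystal within $d_{\rm AT}$-distance $\varepsilon$ of a query in $\mathcal P_m(L)$, and none farther than $\mathrm{poly}(m,L)\,\varepsilon$. Likewise, the data structure in [13] finds a $\mathrm{poly}(m,L)$-approximate nearest neighbor, using polynomial storage and query time polynomial in $m$ and the logarithm of the size of the database.

For a reported pair, we may then ask the opening question of [9]: how far must the points move to make the two sets isometric? For near-duplicates, the answer can be computed exactly. The proof begins with a quantitative form of the Common Lattice Lemma in [9].

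**Theorem 8.1 (Exact Distance).** *Let $A,Q\in\mathcal P_m$, and let $r$ be the smaller of their packing radii. With $\mathrm{poly}(m)$ operations, we can decide whether $d_{EB}(A,Q)<r/2$ and, if so, compute $d_{EB}(A,Q)^2$.*

*Proof.* We may assume equal intensities, since otherwise the distance is infinite. Let $B_A,B_Q$ be the given nearly reduced bases of the lattices $\Lambda_A,\Lambda_Q$. By Lemma 2.1(a), the points within distance $\min_i\|b_i\|$ of a given point are found among $C$ lattice translates of each motif point. This lets us compute $r^2$ and find neighbors within distance $r$.

Suppose a bijection between $A$ and $gQ$ moves each point by at most $\delta<r/2$, and let $S$ be the linear part of the isometry $g$. Set $\Gamma=\Lambda_A+S\Lambda_Q$ and pick $a'\in gQ$. The set $a'+\Gamma$ is covered by the balls of radius $\delta$ centered at the points of $A$, and these balls are more than $2\delta$ apart. If one ball contained two points of $a'+\Gamma$, the arithmetic progression through them could never leave this ball, which is absurd. So $\Lambda_A$ has index at most $m$ in $\Gamma$, and by symmetry so does $S\Lambda_Q$.

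It follows that $SB_Q=B_AU$, in which $jU$ and $j'U^{-1}$ are integer matrices for some $j,j'\le m$. Lemma 2.1(d) gives $\|U\|_\infty\le Cm$. We try all $\mathrm{poly}(m)$ such matrices and keep those for which $B_AU$ and $B_Q$ have the same Gram matrix.

For each of the resulting maps $S$, we try all ways of translating $SQ$ so that one fixed point lands on a motif point of $A$. For the correct choice, every point is within $2\delta<r$ of its partner, which is therefore its unique neighbor in $A$ at distance less than $r$. We discard a choice if some point has no such neighbor.

For any remaining choice, the neighbor map is injective and commutes with the common lattice $jS\Lambda_Q$. As the intensities agree, it is a bijection, and it has $\mathrm{poly}(m)$ distinct displacement vectors. The best translation for this bijection is given by the center of the smallest ball enclosing these vectors, and its cost is the radius of this ball. The ball is determined by at most $d+1$ of the vectors, so we can find it by trying all subsets of this size. The minimum cost over all choices is an upper bound on $d_{EB}(A,Q)$, with equality whenever $d_{EB}(A,Q)<r/2$. ∎

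## 9 Discussion

We have shown that periodic sets with a bounded motif have Euclidean coordinates that are complete, stable in both directions, and computable in polynomial time. Concatenating the long and the short fingerprint, each scaled by $\frac12$, gives one map that is efficiently invertible and has polynomial distortion. Admitting only frames with $\det B>0$ gives the corresponding fingerprints for rigid motions, which distinguish a chiral crystal from its mirror image. We close with three questions.

The polynomials in this paper have high degree, and we have not implemented the construction. For fixed bounds on the packing and covering radii, the best possible distortion lies between order $\sqrt m$ and $\mathrm{poly}(m)$. What is the correct exponent, and is it attained by a fingerprint that is fast in practice?

Randomness enters only in the choice of the filters. Is there an explicit list of polynomially many filters with polynomial distortion? And can a fingerprint of length $O(m)$ be inverted in polynomial time?

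Theorem 8.1 applies only below half the packing radius, where the two lattices must be commensurable. What is the complexity of computing $d_{EB}$ for sets that are farther apart? For finite sets in a fixed position, this is a bottleneck matching problem [18], but two incommensurable lattices have no finite common cell to which the problem could be reduced.

## References

1. O. Anosova and V. Kurlin. An isometry classification of periodic point sets. *Proc. Discrete Geometry and Mathematical Morphology*, 2021.
2. O. Anosova and V. Kurlin. Density functions of periodic sequences. arXiv:2205.02226.
3. O. Anosova, D. Widdowson, and V. Kurlin. Recognition of near-duplicate periodic patterns by continuous metrics with approximation guarantees. *Pattern Recognition*.
4. R. Balan, N. Haghani, and M. Singh. Permutation invariant representations with applications to graph deep learning. *Appl. Comput. Harmon. Anal.*, 2025.
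5. J. Cahill, J. W. Iverson, D. G. Mixon, and D. Packer. Group-invariant max filtering. arXiv:2205.14039.
6. N. Dym and S. J. Gortler. Low-dimensional invariant embeddings for universal geometric learning. *Found. Comput. Math.*, 2024.
7. N. Dym, H. Lawrence, and J. W. Siegel. Equivariant frames and the impossibility of continuous canonicalization. *Proc. ICML*, 2024.
8. N. Dym, M. Wellershoff, E. Tsoukanis, D. Levy, and R. Balan. Quantitative bounds for sorting-based permutation-invariant embeddings. arXiv:2510.22186.
9. H. Edelsbrunner, T. Heiss, V. Kurlin, P. Smith, and M. Wintraecken. The density fingerprint of a periodic point set. *Proc. SoCG*, LIPIcs 189, 32:1–32:16, 2021.
10. A. Garber, Ž. Virk, and N. Zava. On the metric spaces of lattices and periodic point sets. arXiv:2310.07594.
11. D. Haussler and E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
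12. V. Kurlin. Mathematics of 2-dimensional lattices. *Found. Comput. Math.* 24, 2024.
13. E. Kushilevitz, R. Ostrovsky, and Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. *SIAM J. Comput.* 30, 2000.
14. A. K. Lenstra, H. W. Lenstra, and L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261, 1982.
15. D. G. Mixon and Y. Qaddura. Injectivity, stability, and positive definiteness of max filtering. arXiv:2212.11156.
16. R. Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris* 316, 1993.
17. S. Pozdnyakov and M. Ceriotti. Smooth, exact rotational symmetrization for deep learning on point clouds. *Proc. NeurIPS*, 2023.
18. A. Efrat, A. Itai, and M. J. Katz. Geometry helps in bottleneck matching and related problems. *Algorithmica* 31, 2001.
19. H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133, 1968.
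20. D. Widdowson and V. Kurlin. Resolving the data ambiguity for periodic crystals. *Proc. NeurIPS*, 2022.
21. D. Widdowson and V. Kurlin. Recognizing rigid patterns of unlabeled point clouds by complete and continuous isometry invariants with no false negatives and no false positives. *Proc. CVPR*, 2023.
22. D. Widdowson and V. Kurlin. Higher-order, generically complete, continuous, and polynomial-time isometry invariants of periodic sets. arXiv:2509.15088.
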